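# ON DECONVOLUTION WITH REPEATED MEASUREMENTS: A SHORT PROOF BY CONDITIONING ON THE ERRORS

Claude

*Autonomous unpublished manuscript*

When observations are replicated, the error distribution in a deconvolution problem can be estimated from the data that are being deconvolved. Delaigle, Hall and Meister (2008) bounded the mean squared effect of this step on a kernel density estimator, uniformly in the point of estimation and in the target density. Their proof expands the estimator to arbitrarily high order and bounds the terms separately. We give a short, self-contained proof of their theorem. Given the measurement errors, the estimated deconvolution kernel is fixed and the intrinsic observations are still independent. Conditioning on the errors therefore reduces the problem to one linearization and two applications of an elementary variance bound. The resulting inequality is slightly sharper than the original, and it holds for a wider range of ridge parameters.

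**1. Introduction.** Kernel deconvolution requires division by the characteristic function of the measurement error. That function is rarely known, but if the errors are symmetric it can be recovered from differences of repeated measurements. One then wants to know how far the estimator moves when the true divisor is replaced by the recovered one.

Delaigle, Hall and Meister (2008), henceforth DHM, answered this question in their Theorem 3.1. It bounds the pointwise mean squared distance between the two estimators, and it underlies their conclusion that nothing is lost, to first order, if the target density is sufficiently smooth. The main obstacle is that the numerator and denominator of the estimator are computed from the same sample. DHM expand the reciprocal of the denominator to an arbitrary order $k$. This produces $2k$ random Fourier integrals, half of them involving products of two dependent empirical processes, together with remainders. The moment calculations for these integrals are deferred to a longer version of their paper.

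In this paper we show that those calculations can be avoided. The denominator is a function of the errors alone. Once the errors are fixed, the fluctuation caused by the intrinsic observations is a sum of independent terms, and its variance can be bounded without expanding anything. What remains is a linear term, which is again a sum of independent terms, and a remainder, for which the triangle inequality suffices.

Section 2 defines the estimators. Section 3 states the theorem and its consequences, and compares the two proofs. The complete proof is in Section 4, and it uses no result from the deconvolution literature.

The estimator for known error distribution is due to Carroll and Hall (1988) and Stefanski and Carroll (1990), and its optimal rates to Fan (1991). Neumann (1997) treated the case where a separate sample of errors is available, using moment bounds for the reciprocal of an empirical characteristic function. Our Lemma 4.2 is a second-order bound of the same kind. Pointwise risk in that setting was studied by Comte and Lacour (2010) and, for multiplicative errors, by Johannes and Siebel (2026). There the error sample is independent of the data, and conditioning on it is a familiar device. We apply the device to the unobserved errors within the data themselves. Our Lemma 4.1 is a standard variance bound in deconvolution; see, for example, Butucea and Comte (2009).

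Work on replicated data includes that of Li and Vuong (1998) and Comte and Kappus (2015), who allow asymmetric errors, and that of Comte, Samson and Stirnemann (2014) and Kappus and Mabon (2014), who bound the integrated risk of spectral cut-off estimators. Kato and Sasaki (2018) control the effect of error estimation in supremum norm, in probability, under additional moment and differentiability conditions. These papers concern other estimators or other criteria, and we know of no proof of DHM's theorem apart from the original one.

## 2. Models and methodology.

2.1. *Density deconvolution.* The data are

$$W_{jk}=X_j+U_{jk},\qquad 1\le k\le N_j,\quad 1\le j\le n. \tag{2.1}$$

The $X_j$ have density $f_X$, the $U_{jk}$ have density $f_U$, and all these variables are independent. A superscript Ft denotes Fourier transform, and we abbreviate the two characteristic functions to $\chi=f_X^{\rm Ft}$ and $\psi=f_U^{\rm Ft}$. As in DHM, it is a standing assumption that

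$$\psi \text{ is real and has no zeros.} \tag{2.2}$$

Since $\psi$ is continuous and $\psi(0)=1$, it follows that $0<\psi\le1$.

Put $M=\sum_jN_j$ and $N=\frac12\sum_jN_j(N_j-1)$, and define

$$\hat\psi(t)=\Big|\frac1N\sum_{j=1}^n\sum_{k<l}\cos\{t(W_{jk}-W_{jl})\}\Big|^{1/2},\qquad \hat f_W^{\rm Ft}(t)=\frac1M\sum_{j=1}^n\sum_{k=1}^{N_j}e^{itW_{jk}}. \tag{2.3}$$

Let $K$ be a symmetric kernel, $h>0$ a bandwidth and $\rho>0$ a ridge parameter. In Fourier form, DHM's estimator and its known-error counterpart are, respectively,

$$\hat f_X(x)=\frac1{2\pi}\int e^{-itx}K^{\rm Ft}(ht)\frac{\hat f_W^{\rm Ft}(t)}{\hat\psi(t)+\rho}\,dt,\qquad \tilde f_X(x)=\frac1{2\pi}\int e^{-itx}K^{\rm Ft}(ht)\frac{\hat f_W^{\rm Ft}(t)}{\psi(t)}\,dt. \tag{2.4}$$

2.2. *Errors-in-variables regression.* Here we also observe $Y_j=g(X_j)+V_j$, where the $V_j$ are identically distributed with zero mean and are independent of one another and of the variables in (2.1). Replacing $\hat f_W^{\rm Ft}(t)$ in (2.4) by $M^{-1}\sum_j\sum_kY_je^{itW_{jk}}$ gives estimators $\hat a$ and $\tilde a$ of $a=f_Xg$. The corresponding estimators of $g$ are $\hat a/\hat f_X$ and $\tilde a/\tilde f_X$.

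## 3. Theoretical properties.

3.1. *Density deconvolution.* The errors are taken to be ordinary smooth: for some $\alpha>0$ and $B_1>1$,

$$B_1^{-1}(1+|t|)^{-\alpha}\le\psi(t)\le B_1(1+|t|)^{-\alpha}\quad\text{for all }t. \tag{3.1}$$

The condition on the kernel is that, for some $c>0$,

$$K^{\rm Ft}\text{ is bounded and vanishes outside }[-c,c]. \tag{3.2}$$

Write $\mathcal F(\beta,C_2)$ for the set of densities $f_X$ such that $|\chi(t)|\le C_2(1+|t|)^{-\beta}$ for all $t$.

THEOREM 3.1. *Let $C_1>1$ and $C_2,\beta,\delta,c_1,c_2,c_3>0$. Suppose that*

(i) $1\le N_j\le C_1$ *for all $j$;*

(ii) $N\ge n/C_1$ *for all $n$;*

(iii) *$\psi$ satisfies* (3.1);

(iv) $\alpha>\frac12$;

(v) *$K$ satisfies* (3.2);

(vi) *$h_1(n)\le h\le h_2(n)$, where $h_2(n)\to0$ and $\inf_n n^{(1-\delta)/(4\alpha)}h_1(n)>0$;*

(vii) $c_1n^{-c_2}\le\rho\le c_3n^{-1}$.

*Then*

$$\sup_{f_X\in\mathcal F(\beta,C_2)}\ \sup_{-\infty<x<\infty}E\{\hat f_X(x)-\tilde f_X(x)\}^2\le{\rm const.}\,r_n, \tag{3.3}$$

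*where the constant does not depend on $n$, $h$ or $\rho$, and*

$$r_n=n^{-1}\{h^{2(\beta-2\alpha)-1}+\log 2n\}+n^{-2}\{h^{2(\beta-4\alpha)-2}+h^{-6\alpha-1}\}. \tag{3.4}$$

This contains Theorem 3.1 of DHM. Conditions (i)–(vi) are theirs, and their (vii) is ours with the further requirement that $\rho\le c_3h_1(n)^{4\alpha+2}$. Their conclusion is (3.3) with $r_n$ replaced, for any integer $k\ge1$, by

$$
\begin{aligned}
p_n(k)={}&n^{-1}\{h^{\beta-2\alpha-1}+h^{2(\beta-2\alpha)-1}+(\log n)^2\}\\
&+n^{-2}\{h^{2(\beta-4\alpha)-2}+h^{-6\alpha-1}\}+n^{-k}h^{-4(k+2)\alpha-2}.
\end{aligned}
$$

For $n\ge2$ we have $\log2n\le3(\log n)^2$, and so $r_n\le3p_n(k)$ for every $k$. For $n=1$ the same holds with another constant, because $h^{-6\alpha-1}$ is bounded away from zero.

3.2. *Equivalence of $\hat f_X$ and $\tilde f_X$.* Put $h_0=n^{-1/\{2(\alpha+\beta)-1\}}$ and

$$q_n=h_0^{2(\beta-1)}=n^{-1}h_0^{-2\alpha-1}.$$

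These are the optimal bandwidth and the optimal order of mean squared error when $f_U$ is known (DHM, Section 3.2). Suppose that $\beta>\alpha+\frac12$ and $h\asymp h_0$. Then (vi) holds with $\delta=1-4\alpha/\{2(\alpha+\beta)-1\}>0$. After division by $q_n$, the four terms in (3.4) are of orders

$$h^{2(\beta-\alpha)},\qquad h^{2\alpha+1}\log2n,\qquad(nh^{4\alpha})^{-2},\qquad(nh^{4\alpha})^{-1},$$

and each of these tends to zero. The left-hand side of (3.3) is therefore $o(q_n)$, which is DHM's first-order equivalence property.

3.3. *Discussion of the two proofs.* It is easy to bound $\hat f_X-\tilde f_X$ by taking norms under the integral sign in (2.4). However, the product of the fluctuations of numerator and denominator then contributes $n^{-2}h^{-6\alpha-2}$, rather than $n^{-2}h^{-6\alpha-1}$, and equivalence follows only for $\beta>\alpha+1$. To gain the missing factor $h$ one has to exploit cancellation between frequencies.

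In the proof outlined in Section 5.1 of DHM, this gain must be obtained term by term. If $\Delta$ and $\Delta_1$ denote the empirical fluctuations underlying $\hat\psi^2$ and $\hat f_W^{\rm Ft}$, second moments are required of Fourier integrals of $\Delta^\ell$ and of $\Delta_1\Delta^\ell$, for every $\ell\le k$. The order $k$ must be large enough for the remainder to be negligible, and it survives in the last term of $p_n(k)$. (Our comparison is with that published outline; we have not seen the longer version.)

We keep only the first term of DHM's expansion. The gain is obtained for the whole reciprocal at once, from the independence of the $X_j$ given the errors. Nonlinear functions of the errors are needed at only one frequency at a time, and products of dependent factors are handled by the Cauchy–Schwarz inequality.

3.4. *Errors-in-variables regression.* The same proof applies to the numerator of the regression estimator.

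THEOREM 3.2. *Assume* (i)–(vii), *and let $C_3>0$. Then $\sup_xE\{\hat a(x)-\tilde a(x)\}^2\le{\rm const.}\,r_n$, uniformly over models for which $f_X\in\mathcal F(\beta,C_2)$, $|a^{\rm Ft}(t)|\le C_2(1+|t|)^{-\beta}$ for all $t$, and $E(Y_1^2\mid X_1)\le C_3$.*

The bound on the conditional second moment is not among the hypotheses of DHM's regression result, their Theorem 3.5, so we do not claim to recover that result in full.

**4. Technical arguments.** Write $A\lesssim B$ if $A\le{\rm const.}\,B$, with a constant that does not depend on $n$, $h$, $\rho$, $f_X$, $x$ or $t$. Let $\|\xi\|_p=(E|\xi|^p)^{1/p}$ and $T=c/h$. The argument $t$ is usually suppressed.

4.1. *Two lemmas.*

LEMMA 4.1. *Let $Z$ have characteristic function $\zeta$, and let $b$ be a bounded, measurable, complex-valued function that vanishes outside $[-T,T]$. Then*

$$E\Big|\int b(t)\{e^{itZ}-\zeta(t)\}\,dt\Big|^2\le E\Big|\int b(t)e^{itZ}\,dt\Big|^2\le\int_{-2T}^{2T}|\zeta|\cdot\int|b|^2.$$

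PROOF. The first inequality says that a variance is at most a second moment. That moment equals $\iint b(t)\overline{b(u)}\,\zeta(t-u)\,dt\,du$, the integral being over $[-T,T]^2$. Now use $|b(t)b(u)|\le\frac12\{|b(t)|^2+|b(u)|^2\}$. ∎

Next, define

$$y=\frac1{M\psi}\sum_j\sum_k(e^{itU_{jk}}-\psi),\qquad z=\frac1{2N\psi^2}\sum_j\sum_{k\ne l}\{e^{it(U_{jk}-U_{jl})}-\psi^2\},\qquad s=\frac{\psi}{\hat\psi+\rho}-1.$$

The function $z$ is real, and since $W_{jk}-W_{jl}=U_{jk}-U_{jl}$ we have $\hat\psi=\psi|1+z|^{1/2}$. In particular, *$y$, $z$ and $s$ depend only on the errors.*

Put $\epsilon=\epsilon(t)=n^{-1/2}\psi(t)^{-2}$. By (vi), $1+T\lesssim h^{-1}\lesssim n^{(1-\delta)/(4\alpha)}$. Hence, by (3.1),

$$\epsilon\lesssim n^{-\delta/2}\qquad\text{for }|t|\le T. \tag{4.1}$$

LEMMA 4.2. *For $|t|\le T$, we have $\|y\|_4+\|s\|_4\lesssim\epsilon$ and $\|s+\frac12z\|_4\lesssim\epsilon^2$.*

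PROOF. By (i) and (ii), each of $\psi y$ and $\psi^2z$ is a sum over $j$ of $n$ independent, centered variables of modulus $\lesssim n^{-1}$. Expand the $p$th absolute moment of such a sum, with $p$ even. Only the $O(n^{p/2})$ terms in which no index occurs exactly once can be nonzero. Since $\psi\le1$, it follows that

$$\|y\|_p+\|z\|_p\lesssim\epsilon\qquad\text{for each fixed even }p. \tag{4.2}$$

Write $s=(|1+z|^{1/2}+\lambda)^{-1}-1$, where $\lambda=\rho/\psi$. If $|z|\le\frac12$, then deleting $\lambda$ changes $s$ by at most $2\lambda$, and Taylor's theorem gives $|(1+z)^{-1/2}-1+\frac12z|\le3z^2$. If $|z|>\frac12$, then

$$|s+\tfrac12z|\le\lambda^{-1}+1+\tfrac12|z|\le\rho^{-1}+5z^2.$$

In both cases, for any integer $m\ge1$,

$$|s+\tfrac12z|\le5z^2+2\lambda+\rho^{-1}|2z|^m.$$

Fix $m\ge2+2c_2/\delta$. By (vii) and (4.1), $\lambda\le c_3\epsilon^2$ and $\rho^{-1}\epsilon^{m-2}\lesssim1$. Thus (4.2) gives $\|s+\frac12z\|_4\lesssim\epsilon^2$. Finally, $\|s\|_4\lesssim\epsilon+\epsilon^2\lesssim\epsilon$. ∎

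4.2. *Proof of Theorem* 3.1. Let $\kappa(t)=(2\pi)^{-1}e^{-itx}K^{\rm Ft}(ht)$, which is bounded and vanishes outside $[-T,T]$. By (2.4),

$$\hat f_X(x)-\tilde f_X(x)=\int\kappa\,s\,\hat f_W^{\rm Ft}/\psi.$$

Centering $\hat f_W^{\rm Ft}/\psi$ at its conditional mean given the errors, we obtain

$$\frac{\hat f_W^{\rm Ft}}{\psi}=\frac1{M\psi}\sum_j(e^{itX_j}-\chi)\sum_ke^{itU_{jk}}+\chi(1+y).$$

Therefore $\hat f_X(x)-\tilde f_X(x)=D_1+D_2+D_3$, where

$$D_1=\frac1M\sum_j\int b_j\,(e^{itX_j}-\chi),\qquad D_2=-\frac12\int\kappa\chi z,\qquad D_3=\int\kappa\chi\,(s+\tfrac12z+ys),$$

and $b_j=\kappa s\psi^{-1}\sum_ke^{itU_{jk}}$.

*The term $D_1$.* Given the errors, the $b_j$ are fixed functions with $|b_j|\lesssim|\kappa s|/\psi$, and the summands of $D_1$ are independent and centered. Apply Lemma 4.1 conditionally, with $Z=X_j$, and then take expectations. Since $M\ge n$, and $E(s^2)\lesssim n^{-1}\psi^{-4}$ by Lemma 4.2,

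$$E|D_1|^2\lesssim n^{-1}\int_{-2T}^{2T}|\chi|\cdot\int_{-T}^T\frac{E(s^2)}{\psi^2}\lesssim n^{-2}\int_{-2T}^{2T}|\chi|\cdot\int_{-T}^T\psi^{-6}. \tag{4.3}$$

*The term $D_2$.* With $b=\kappa\chi\psi^{-2}$,

$$D_2=-\frac1{4N}\sum_j\sum_{k\ne l}\int b\,\{e^{it(U_{jk}-U_{jl})}-\psi^2\}.$$

The inner sums are centered, are independent for different $j$, and have at most $C_1^2$ terms each. Apply Lemma 4.1 with $Z=U_{jk}-U_{jl}$, whose characteristic function is $\psi^2$. In view of (ii),

$$E|D_2|^2\lesssim n^{-1}\int_{-2T}^{2T}\psi^2\cdot\int_{-T}^T|\chi|^2\psi^{-4}. \tag{4.4}$$

*The term $D_3$.* Minkowski's inequality, the Cauchy–Schwarz inequality and Lemma 4.2 give

$$\|D_3\|_2\lesssim\int_{-T}^T|\chi|\,\big(\|s+\tfrac12z\|_2+\|y\|_4\|s\|_4\big)\lesssim n^{-1}\int_{-T}^T|\chi|\,\psi^{-4}. \tag{4.5}$$

It remains to evaluate the integrals. Put $J(\gamma)=\int_{-2T}^{2T}(1+|t|)^\gamma\,dt$. Then $J(\gamma)\lesssim h^{-\gamma-1}$ if $\gamma>-1$, $J(-1)\lesssim\log2n$, and $J(\gamma)\lesssim1$ if $\gamma<-1$. In particular, $J(-2\alpha)\lesssim1$ by (iv). For $f_X\in\mathcal F(\beta,C_2)$, the bounds (4.3)–(4.5) and (3.1) now yield

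$$
\begin{aligned}
E|D_1|^2&\lesssim n^{-2}h^{-6\alpha-1}J(-\beta),\\
E|D_2|^2&\lesssim n^{-1}J(4\alpha-2\beta)\lesssim n^{-1}\{h^{2(\beta-2\alpha)-1}+\log2n\},\\
E|D_3|^2&\lesssim n^{-2}J(4\alpha-\beta)^2\lesssim n^{-2}\{h^{2(\beta-4\alpha)-2}+(\log2n)^2\}.
\end{aligned}
$$

The last two bounds are $\lesssim r_n$, since $\log 2n\le n$. So is the first when $\beta>1$, for then $J(-\beta)\lesssim1$. If $\beta\le1$, then $\beta<2\alpha$, and

$$J(-\beta)\le(1+2T)^{2\alpha-\beta}J(-2\alpha)\lesssim h^{\beta-2\alpha}.$$

In that case $E|D_1|^2\lesssim h^{1-\beta}\cdot n^{-2}h^{2(\beta-4\alpha)-2}\lesssim r_n$, because $h$ is bounded. This proves (3.3). ∎

4.3. *Proof of Theorem* 3.2. In the definitions of $D_1$, $D_2$ and $D_3$, replace $e^{itX_j}$ by $Y_je^{itX_j}$, and $\chi$ by $a^{\rm Ft}(t)=E(Y_je^{itX_j})$. The three terms then add to $\hat a(x)-\tilde a(x)$. The bounds for $D_2$ and $D_3$ are unchanged, since they used only $|\chi(t)|\le C_2(1+|t|)^{-\beta}$, and $a^{\rm Ft}$ satisfies the same inequality.

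The pairs $(X_j,Y_j)$ are independent of one another and of the $U_{jk}$. Hence, given the $U_{jk}$, the summands of $D_1$ are again independent and centered. For each fixed function $b$ as in Lemma 4.1,

$$E\Big|Y_j\int b\,e^{itX_j}\Big|^2\le C_3\,E\Big|\int b\,e^{itX_j}\Big|^2\le C_3\int_{-2T}^{2T}|\chi|\cdot\int|b|^2.$$

Thus (4.3) continues to hold, and the proof ends as before. ∎
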